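\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textbf{Proof:\ }}
\newcommand{\pbox}{\hfill$\Box$\medskip}

\begin{document}

\title[Optimal large sieve principles for the wavelet transform]{Large sieve principles of optimal order\\ for the wavelet transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant in the Donoho-Logan large sieve inequality for the wavelet transforms attached to the hyperbolic Landau levels. The constant found by Abreu and Speckbacher grows linearly with the level $n$. We show that for $1\le p\le2$ the best constant is bounded in $n$, and we determine its order jointly in the level and the radius. For $p=2$ our bound has the sharp leading term and a remainder of optimal order. For $p=1$ it gives the optimal density threshold $1/2$ in the recovery criterion, for all levels at once. For $p>2$, where the earlier estimate fails as stated, we find the exact asymptotics of the best constant as $n\to\infty$. The proofs use a non-local reproducing formula and oscillatory estimates on horizontal strips.
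\end{abstract}
\maketitle

\noindent\textbf{MSC2020:} 42C40, 46E15, 42C15, 33C45, 11N35\\
\noindent\textbf{Keywords:} large sieve, wavelet transform, maximum Nyquist density, hyperbolic Landau levels, Jacobi polynomials

\section{Introduction}

Let $d\mu^+(z)=s^{-2}dx\,ds$, $z=x+is$, be the hyperbolic measure on $\C^+$. We write $|\Delta|_h=\mu^+(\Delta)$ and denote by $\cD_R(z)$ the pseudohyperbolic disc with center $z$ and radius $0<R<1$. Its area is
\[
S=S(R):=\frac{4\pi R^2}{1-R^2}.
\]
A \emph{large sieve inequality} in the sense of Donoho and Logan \cite{DL} bounds the concentration of a wavelet transform on a measurable set $\Delta$ by the \emph{maximum Nyquist density} $\rho(\Delta,R):=\sup_z|\Delta\cap\cD_R(z)|_h$:
\begin{equation}\label{LS}
\nu_p(\Delta):=\sup_f\frac{\int_\Delta|W_\psi f|^p\,d\mu^+}{\int_{\C^+}|W_\psi f|^p\,d\mu^+}\le\Lambda\,\rho(\Delta,R).
\end{equation}
The supremum is over the nonzero $f\in H^2(\C^+)$ with $W_\psi f\in L^p(\mu^+)$. We consider the wavelets $\psi=\psi_n^\alpha$, $n\ge0$, $\alpha>0$, given in terms of Laguerre polynomials by
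\[
\widehat{\psi_n^\alpha}(t)=\sqrt{\frac{2^{\alpha+2}\pi\, n!}{\Gamma(n+\alpha+1)}}\;t^{\alpha/2}e^{-t}L_n^\alpha(2t),\qquad t>0.
\]
The range of $W_{\psi_n^\alpha}$ is the $n$-th hyperbolic Landau level for the magnetic field $n+(\alpha+1)/2$, see \cite[Section 2.2]{AS}. Throughout, $1\le p<\infty$ and $(\alpha+1)p>2$, which is the condition for $W_\psi\psi\in L^p(\mu^+)$. Let $\Lambda_p(n,R)$ be the least $\Lambda$ for which \eqref{LS} holds for every $\Delta$, and put
\[
C_p(n,R):=\int_{\cD_R(i)}|W_{\psi_n^\alpha}\psi_n^\alpha|^p\,d\mu^+
=4\pi\int_0^{R^2}(1-t)^{\frac{(\alpha+1)p}2-2}\big|P_n^{(0,\alpha)}(1-2t)\big|^pdt,\quad 0<R\le1.
\]

The main theorem of Abreu and Speckbacher \cite[Theorem 6]{AS} states that $\Lambda_p(n,R)\le1/C_2(n,R)$ for $\alpha>1$ and all $p$. Since $C_2(n,R)=O(\sqrt S/n)$, this bound becomes trivial for any fixed set of positive measure as the level grows. The problem is to decide how much of this loss is necessary.

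Our main result, Theorem~\ref{thm:main}, gives the true order of the constant:
\begin{equation}\label{order}
\Lambda_p(n,R)\asymp\frac1S+\Theta_p(n),\qquad
\Theta_p(n):=\begin{cases}(n+1)^{p-2},&p<4,\\ (n+1)^2/\log(n+2),&p=4,\\ (n+1)^2,&p>4.\end{cases}
\end{equation}
This is uniform in $n$ and $R$, except that for $2<p\le4$ we keep $R$ away from zero. In particular, \emph{for $1\le p\le2$ the large sieve holds with a constant independent of the Landau level}. We also identify a sharp leading constant in each of three ranges:
\begin{align}
\frac1S\le\Lambda_p(n,R)&\le\frac{1+CR^{1/p-1/2}}S&&\text{if }1\le p<2,\ R\le\tfrac12,\label{small}\\
\frac\alpha{4\pi}\le\Lambda_2(n,R)&\le\frac\alpha{4\pi}\Big(1+\frac C{\sqrt S}\Big)^2&&\text{for all }R,\label{two}\\
\lim_{n\to\infty}\Lambda_p(n,R)&\,C_p(n,1)=1&&\text{if }p>2,\text{ for all }R.\label{large}
\end{align}
Here $C$ does not depend on $n$ or $R$, and in \eqref{two} it is absolute for $\alpha\ge1$. The bound \eqref{two} has the shape $(N^{1/2}+\delta^{-1/2})^2$ of the Bombieri-Davenport large sieve. For trigonometric polynomials that shape can be improved to $N+\delta^{-1}$, see \cite{Mo}. We show that here the cross term cannot be removed. We also show that for $p>2$ the bound stated in \cite{AS} is false (Remark~\ref{rem:false}).

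For $p=1$, the condition $\nu_1(\Delta)<1/2$ guarantees that $L^1$-minimization recovers $W_\psi f$ from its values outside $\Delta$, see \cite{DL,AS}. By \eqref{small}, it holds on all levels simultaneously if $\Delta$ fills at most a fixed fraction $\delta<1/2$ of every disc of a sufficiently small radius.

The method of \cite{AS} goes back to \cite{AS2} and rests on a reproducing formula on a single disc. It was later extended to operators, and combined with the Faber-Krahn inequality for the Gaussian window, in \cite{ASS}. An estimate on a single disc has to allow for a narrow peak of $W_\psi f$ in every disc at once. Our proofs show that such peaks cannot all occur together. They use several familiar ideas: the change of window and the oscillation estimates of coorbit theory \cite{Gr}, the Gram matrix form of the large sieve \cite{Mo}, horocyclic decompositions as in work on the Kunze-Stein phenomenon \cite{Io}, and frequency-localized $TT^*$ arguments as in maximal estimates for dispersive equations \cite{Wa}. The limit $n\to\infty$ with $\alpha$ fixed corresponds to the critical energy of the magnetic Laplacian. At that energy Chabert and Lefeuvre \cite{CL} found a related gain in sup-norm bounds on hyperbolic surfaces. We do not use their results.

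The paper is organized as follows. Section~\ref{sec:prel} collects notation and basic estimates, and Section~\ref{sec:rep} contains two reproducing formulas. The upper bounds are proved in Section~\ref{sec:LS}. Section~\ref{sec:opt} treats their optimality and what remains open. The estimates for special functions are proved in the Appendix.

\section{Preliminaries}\label{sec:prel}

We write $z=x+is$, $w=x'+is'$, $\psi_n=\psi_n^\alpha$, $1/p+1/p'=1$, and
\[
\beta=\frac{\alpha+1}2,\qquad M=n+\alpha+1,\qquad N=\frac M{\alpha+1}\ge1,\qquad b_n=\binom{n+\alpha}n.
\]
Unless stated otherwise, the constants in $\lesssim$ and $\asymp$ depend only on $\alpha$ and $p$. Thus $N\asymp n+1$ and $b_n\asymp N^\alpha$. The norm of $L^p(\mu^+)$ is $\|\cdot\|_p$.

\subsection{The Continuous Wavelet Transform}

We use the conventions of \cite{AS}: $\widehat f(\xi)=\int f(t)e^{-i\xi t}dt$, $\pi(z)\psi(t)=s^{-1/2}\psi((t-x)/s)$, and
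\[
W_\psi f(z)=\langle f,\pi(z)\psi\rangle=\frac{\sqrt s}{2\pi}\int_0^\infty\widehat f(\xi)\overline{\widehat\psi(s\xi)}e^{ix\xi}d\xi .
\]
If $\widehat\psi,\widehat\eta\in L^2(dt/t)$ are real, then
\begin{equation}\label{orth}
\int_{\C^+}W_\psi f\,\overline{W_\eta g}\,d\mu^+=\langle f,g\rangle\int_0^\infty\widehat\psi(t)\widehat\eta(t)\frac{dt}t .
\end{equation}
The $\psi_n$ form an orthonormal basis of $H^2(\C^+)$, and $\|W_{\psi_n}f\|_2^2=\frac{4\pi}\alpha\|f\|^2$. From now on $F=W_{\psi_n}f$ with $f\in H^2(\C^+)$. For $\alpha>1$ the functions $f$ in \eqref{LS} are dense in the coorbit space $\mathcal Co\,L^p(\C^+)$, so $\nu_p$ is the same quantity as in \cite{AS}.

\subsection{Pseudohyperbolic Discs and Horizontal Strips}

Let $d$ be the hyperbolic distance, and set
\[
c=c(z,w)=\frac{|z-\overline w|}{2\sqrt{ss'}}=\cosh\frac{d(z,w)}2,\qquad
\sigma=\sigma(z,w)=\frac{|z-w|}{2\sqrt{ss'}}=\sinh\frac{d(z,w)}2.
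\]
The pseudohyperbolic distance is $\varrho=\sigma/c$. We have $\cD_R(z)=\{w:4\pi\sigma^2<S\}$, and radial functions are integrated against $8\pi\sigma\,d\sigma$. Let $\Sigma_j=\{z:2^j\le s<2^{j+1}\}$.

For a positive Borel measure $\mu$ put $\rho(\mu,R)=\sup_z\mu(\cD_R(z))$. We prove the upper bounds for general $\mu$, which we may take compactly supported, and apply them to $\mu=\chi_\Delta\mu^+$.

\begin{lemma}\label{lem:cover}
Let $\rho(\mu,R)\le1$, $c_0\ge1$, and let $g\ge0$ be nonincreasing on $[0,\infty)$. With absolute constants,
\begin{gather}
\mu\{w:c(z,w)\le c_0\}\lesssim1+c_0^2/S,\label{ball}\\
\int_{\Sigma_j}g(|x-x_0|)\,d\mu(z)\lesssim\Big(1+\frac1S\Big)g(0)+\frac1{2^jS}\int_0^\infty g .\label{strip}
\end{gather}
\end{lemma}

\pf Let $B_t$ be the closed hyperbolic ball of radius $t$ about $z$, let $c_0=\cosh(t/2)$, and let $r$ be the hyperbolic radius of $\cD_R$. If $r\le2$, integrating $\mu(\cD_R(\zeta))\le1$ over $\zeta\in B_{t+2}$ gives $S\mu(B_t)\le|B_{t+2}|_h\lesssim c_0^2$. If $r>2$, put $t'=(t-r+1)_++1$. For $w\in B_t$, the set $\cD_R(w)\cap B_{t'}$ contains an open unit ball centered on the geodesic from $z$ to $w$. Integrating over $B_{t'}$ therefore gives $\mu(B_t)\lesssim|B_{t'}|_h\lesssim1+e^{t-r}$. This proves \eqref{ball}.

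On $\{z\in\Sigma_j:|x-x_0|\le a\}$ we have $c(z,x_0+i(2^j+a))^2\lesssim1+2^{-j}a$. Hence \eqref{strip} holds for $g=\chi_{[0,a]}$, and in general by the layer cake formula.\pbox

Define $R_1$ by $S(R_1)=16$. By \eqref{ball}, with absolute constants,
\begin{equation}\label{reduce}
\rho(\mu,R_1)\lesssim\rho(\mu,R)/S\quad\text{and}\quad\Lambda_p(n,R)\lesssim\Lambda_p(n,R_1)/S\qquad\text{if }S\le16 .
\end{equation}
We often use Schur's test: if the integrals of $|K(z,w)|$ in $w$ and in $z$ are at most $A_1$ and $A_2$, then $K$ has norm at most $A_1^{1/p'}A_2^{1/p}$ between the corresponding $L^p$ spaces. Also, if a kernel on $L^2(\mu)$ is supported on the blocks $\Sigma_j\times\Sigma_{j'}$ with $j-j'$ fixed, then its norm is the supremum of the norms of these blocks.

\subsection{The Reproducing Kernel}

By \cite[Proposition 1]{AS},
\begin{equation}\label{kernel}
k(z,w):=\langle\pi(w)\psi_n,\pi(z)\psi_n\rangle=e^{i(2n+\alpha+1)\arctan\frac{x-x'}{s+s'}}\,k_n(c),
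\end{equation}
where $k_n(c)=c^{-\alpha-1}P_n^{(0,\alpha)}(2c^{-2}-1)$. The next three lemmas are proved in the Appendix.

\begin{lemma}\label{lem:kernel}
We have
\begin{gather}
|k|\le\min\Big\{1,\ \frac2{\sqrt{N\sigma}},\ \frac ec\Big(\frac{eN}c\Big)^\alpha\Big\},\label{kup}\\
|k|\ge\tfrac12b_nc^{-\alpha-1}\ \text{ if }c\ge2M,\qquad|k|\ge\tfrac12c^{-\alpha-1}\ \text{ if }\sigma\le\tfrac1{2M},\label{klow}\\
|k_n'(c)|\lesssim(Nc)^{-1/2}(c^{-1}+Nc^{-2})\ \text{ if }c\ge2.\label{kder}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:norm}
We have $C_p(n,1)\asymp1/\Theta_p(n)$ and $C_p(n,R)\gtrsim\min\{S,N^{-2}\}$.
\end{lemma}

\begin{lemma}\label{lem:moment}
Let $\gamma=\frac12\min\{\alpha,1\}$ and $\theta\in\{-1,\frac14,\frac34,1+\gamma\}$. With a constant depending only on $\gamma$,
\[
\int_0^\infty(t/M)^{-\theta}\,\widehat{\psi_n}(t)^2dt\lesssim N^{(2\theta-1)_+}.
\]
\end{lemma}

\section{A Local and a Non-local Reproducing Formula}\label{sec:rep}

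The first formula is a weighted version of the one in \cite{AS}. Expressions such as $|k|^{p-2}k$ are set to zero where $k=0$.

\begin{lemma}\label{lem:local}
Let $E\subset[1,\infty)$ be bounded and Borel, and $E(z)=\{w:c(z,w)\in E\}$. Then
\begin{equation}\label{local}
F(z)\int_{E(z)}|k(z,w)|^pd\mu^+(w)=\int_{E(z)}F(w)|k(z,w)|^{p-2}k(z,w)\,d\mu^+(w).
\end{equation}
\end{lemma}

\pf By \cite[Theorem 3]{AS}, the functions $W_{\psi_n}\psi_m$, $m\ge0$, are orthogonal on every disc $\cD_R(i)$. This is \eqref{local} for $p=2$, $z=i$, $f=\psi_m$ and $E(i)$ a disc. Linearity, continuity and covariance extend it to all $f$ and $z$. Since the radius is arbitrary, both integrands may be multiplied by any bounded Borel function of $c$ with compact support. Take $\chi_E\min\{|k_n|^{p-2},l\}$ and let $l\to\infty$.\pbox

The second formula gives up locality. In exchange, the modulus of its kernel is spread over a region of area about $N$ and has no peak. Put
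\[
q=\sqrt{n/M},\qquad\lambda=\frac{1+q}{1-q}=(1+q)^2N,\qquad\widetilde w=x'+i\lambda s'.
\]

\begin{proposition}\label{prop:nonlocal}
There is a number $A\ge\frac{4\pi}\alpha\sqrt{b_n}\,q^nN^{1-\beta}$ such that
\begin{equation}\label{nonlocal}
F(z)=\int_{\C^+}F(w)G(z,w)\,d\mu^+(w),\qquad G(z,w):=A^{-1}\langle\pi(\widetilde w)\psi_0,\pi(z)\psi_n\rangle.
\end{equation}
Moreover, $|G(z,w)|=A^{-1}\sqrt{b_n}\,\varrho(z,\widetilde w)^nc(z,\widetilde w)^{-2\beta}$, and
\begin{equation}\label{H}
|G|\lesssim H,\qquad s|\nabla_zG|\lesssim\Big(1+\frac s{s'}\Big)H,\qquad H(z,w):=\frac1N\Big(1+\frac{c(z,\widetilde w)^2}N\Big)^{-\beta}.
\end{equation}
\end{proposition}

\pf Apply \eqref{orth} with $\psi=\psi_n$, $\eta=\pi(i\lambda)\psi_0$ and $g=\pi(z)\psi_n$. This gives \eqref{nonlocal} with $A=\int\widehat{\psi_n}\widehat\eta\,dt/t$. We use $L_n^\alpha=\sum_{j\le n}L_j^{\alpha-1}$ and the Laplace transform
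\[
\int_0^\infty t^ae^{-bt}L_j^a(2t)\,dt=\frac{\Gamma(j+a+1)}{j!}\frac{(b-2)^j}{b^{j+a+1}}
\]
to obtain
\[
A=\frac{4\pi}{\sqrt{b_n}\,\Gamma(\alpha+1)}\,\frac{2^\alpha\lambda^\beta}{(1+\lambda)^\alpha}\sum_{j=0}^n\frac{\Gamma(j+\alpha)}{j!}q^j.
\]
The middle factor equals $N^{-\beta}/(1-q)\ge N^{1-\beta}$, and the sum is at least $q^nb_n\Gamma(\alpha)$. This proves the bound for $A$. Since $q^n\ge e^{-\beta}$, it gives $A\gtrsim\sqrt N$.

The same Laplace transform yields
\[
W_{\psi_n}\psi_0(z)=\sqrt{b_n}\Big(1-\frac{2s}{1-iz}\Big)^n\Big(\frac{2\sqrt s}{1-iz}\Big)^{\alpha+1}.
\]
The brackets have moduli $\varrho=\varrho(z,i)$ and $1/c=1/c(z,i)$. The first has bounded gradient, and the logarithm of the second has gradient $O(1/s)$. From $\varrho^2\le e^{-1/c^2}$ we get $\varrho^{(n-1)_+}c^{-2\beta}\lesssim(N+c^2)^{-\beta}$. Hence
\[
|W_{\psi_n}\psi_0|+\frac{s|\nabla W_{\psi_n}\psi_0|}{1+Ns}\lesssim N^{-1/2}(1+c^2/N)^{-\beta}.
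\]
The remaining claims follow from $G(z,w)=A^{-1}W_{\psi_n}\psi_0\big((z-x')/(\lambda s')\big)$.\pbox

\section{Large Sieve Estimates}\label{sec:LS}

\subsection{Estimates with explicit constants}

Each formula gives an explicit bound. For $n=0$ the first is the usual sub-mean value estimate in Bergman spaces.

\begin{theorem}\label{thm:explicit}
For all $n\ge0$ and $0<R<1$,
\begin{equation}\label{explicit}
\max\Big\{\frac1S,\frac1{C_p(n,1)}\Big\}\le\Lambda_p(n,R)\le\frac1{C_p(n,R)}.
\end{equation}
If $\alpha>1$, then also
\[
\Lambda_1(n,R)\le\frac{\alpha\sqrt{\alpha+1}}{2\pi\big(1-(1-R^2)^{(\alpha-1)/2}\big)}.
\]
\end{theorem}

\pf For the lower bounds take $f=\psi_n$, and let $\Delta$ be $\C^+$ or a disc shrinking to $i$. Next, \eqref{local} and H\"older's inequality give $C_p(n,R)|F(z)|^p\le\int_{\cD_R(z)}|F|^pd\mu^+$. Integrating against $\mu$, we find
\begin{equation}\label{mean}
C_p(n,R)\int|F|^pd\mu\le\rho(\mu,R)\|F\|_p^p,
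\end{equation}
which proves \eqref{explicit}.

Now let $p=1$ and $\rho(\mu,R)\le1$. Since $|G(z,w)|$ depends only on $c(z,\widetilde w)$, it equals $A^{-1}|W_{\psi_0}(\pi(\widetilde w)\psi_n)(z)|$. Apply \eqref{mean} at level $0$ to this function of $z$. With $a=n/2$ and $g(t)=\Gamma(t+1)e^tt^{-t}$, we get
\[
C_1(0,R)\int|G(z,w)|\,d\mu(z)\le\frac{4\pi\sqrt{b_n}}A\int_0^1t^a(1-t)^{\beta-2}dt\le\frac\alpha{\beta-1}\,\frac{g(a)g(\beta)}{g(a+\beta)}.
\]
The function $g$ is increasing, and $g(\beta)\le e^{1/12}\sqrt{2\pi\beta}\le2\sqrt{\alpha+1}$ by Stirling's formula. As $C_1(0,R)=\frac{4\pi}{\beta-1}(1-(1-R^2)^{\beta-1})$, the claim follows from \eqref{nonlocal}.\pbox

\begin{remark}\label{rem:false}
Since $|k|\le1$, the upper bound in \eqref{explicit} equals the bound $1/C_2(n,R)$ of \cite{AS} for $p=2$ and is smaller for $p<2$. For $p>2$ we have $C_p(n,1)<C_2(n,1)$. The lower bound in \eqref{explicit} then shows that \cite[Theorem 6]{AS} fails for every $n$ when $R$ is close to $1$. The interpolation used there identifies the coorbit norms only up to equivalence, and so it does not preserve the constant. Note also that $C_2(n,R)\le16\sqrt{\pi S}/N$ by \eqref{kup}.
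\end{remark}

\subsection{A Schur-type estimate and the case \texorpdfstring{$p<2$}{p<2}}

For $0<\eps\le1$ put $\omega_\eps(\tau)=\min\{1,\eps(1+\tau)\}$, so that $\omega_1=1$, and
\[
\mathcal H_\eps F(z)=\int_{\C^+}\omega_\eps(s/s')H(z,w)|F(w)|\,d\mu^+(w).
\]

\begin{lemma}\label{lem:schur}
Let $1\le p<2$, $S\ge16$ and $\rho(\mu,R)\le1$. Then
\[
\|\mathcal H_1F\|_{L^p(\mu)}\lesssim(N^{1-2/p}+S^{-1/p})\|F\|_p,\qquad
\|\mathcal H_\eps F\|_{L^p(\mu)}\lesssim\eps^{1/p-1/2}\|F\|_p.
\]
\end{lemma}

\pf Fix $j$ and $s'$, and put $\tau=2^j/s'$ and $V=1+\tau^{-1}+\tau N^{-2}$. For $z\in\Sigma_j$,
\[
H(z,w)\asymp\frac1N\Big(V+\frac{(x-x')^2}{N^22^js'}\Big)^{-\beta}.
\]
Since $\beta>1/2$, direct integration and \eqref{strip} give
\[
\int H\,dx'\lesssim s'\tau^{1/2}V^{1/2-\beta},\qquad
\int_{\Sigma_j}H\,d\mu(z)\lesssim N^{-1}V^{-\beta}+S^{-1}\tau^{-1/2}V^{1/2-\beta}.
\]
Let $\Phi(s')=(s')^{-1/p}\|F(\cdot+is')\|_{L^p(\mathbb R)}$, so that $\int\Phi^pds'/s'=\|F\|_p^p$. Schur's test for fixed $s'$ and Minkowski's inequality yield
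\[
\|\mathcal H_\eps F\|_{L^p(\Sigma_j,\mu)}\lesssim\int_0^\infty a(2^j/s')\Phi(s')\frac{ds'}{s'},\qquad a=\omega_\eps\cdot(a_1+S^{-1/p}a_2),
\]
where
\[
a_1(\tau)=N^{-1/p}(\tau V)^{1/(2p')}V^{-\beta},\qquad a_2(\tau)=\tau^{1/2-1/p}V^{1/2-\beta}.
\]
The function $a$ varies by a bounded factor on dyadic intervals. A second use of Schur's test thus gives $\|\mathcal H_\eps F\|_{L^p(\mu)}\lesssim\|F\|_p\int a\,d\tau/\tau$.

We have $a_2\le\tau^{\beta-1/p}$ and $a_2\le\tau^{1/2-1/p}$, with $1/2<1/p<\beta$. Hence $\int\omega_\eps a_2\,d\tau/\tau\lesssim\eps^{1/p-1/2}$. Since $V\ge\tau N^{-2}$ implies $a_1\le a_2$, the second estimate follows.

On $(0,1]$, $[1,N^2]$ and $[N^2,\infty)$, the function $a_1$ is comparable to
\[
N^{-1/p}\tau^\beta,\qquad N^{-1/p}\tau^{1/(2p')},\qquad N^{1-2/p}(\tau/N^2)^{1/p'-\beta},
\]
respectively. For $p>1$ this gives $\int a_1d\tau/\tau\lesssim N^{1-2/p}$ and proves the first estimate. For $p=1$ we have $\beta>1$, and \eqref{ball} gives directly
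\[
\int H(z,w)\,d\mu(z)\lesssim\frac1N\sum_{l\ge0}2^{-\beta l}\Big(1+\frac{2^lN}S\Big)\lesssim\frac1N+\frac1S.
\]
\pbox

\begin{theorem}\label{thm:small}
Let $1\le p<2$. Then $\Lambda_p(n,R)\lesssim S^{-1}+N^{p-2}$ for all $n$ and $R$. Moreover, \eqref{small} holds with $C=C(\alpha,p)$.
\end{theorem}

\pf We have $|F|\lesssim\mathcal H_1F$ by Proposition~\ref{prop:nonlocal}. The first claim follows from Lemma~\ref{lem:schur} and \eqref{reduce}.

Let $R\le1/2$ and $\rho(\mu,R)\le S$, so that $\rho(\mu,R_1)\lesssim1$. Both $s$ and $H(\cdot,w)$ vary by bounded factors on $\cD_R(z)$. Hence \eqref{nonlocal} and \eqref{H} give $|F(z)-F(\zeta)|\lesssim\mathcal H_RF(z)$ for $\zeta\in\cD_R(z)$, and
\[
|F(z)|\le\Big(\frac1S\int_{\cD_R(z)}|F|^pd\mu^+\Big)^{1/p}+C\,\mathcal H_RF(z).
\]
The first term has $L^p(\mu)$ norm at most $\|F\|_p$ by Fubini's theorem. The second has norm $\lesssim R^{1/p-1/2}\|F\|_p$ by Lemma~\ref{lem:schur} with radius $R_1$. The lower bound is in \eqref{explicit}.\pbox

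\subsection{The case \texorpdfstring{$p=2$}{p=2}}

For $p=2$ the integral of $a_2$ grows like $\log N$, so we have to use cancellation. In this subsection \emph{all constants depend only on $\gamma=\frac12\min\{\alpha,1\}$}. Let $S\ge16$ and $\rho(\mu,R)\le1$. Let $T:H^2(\C^+)\to L^2(\mu)$ be the map $f\mapsto W_{\psi_n}f$, put $T_j=\chi_{\Sigma_j}T$, and let $\Pi_l$ be the projection onto the frequencies $[2^lM,2^{l+1}M)$.

\begin{lemma}\label{lem:freq}
With $v=2^{j+l}$,
\[
\|T_j\Pi_l\|^2\lesssim\min\{v^{1/4},v^{-1}\}+\frac1S\min\{(N^2v)^\gamma,(N^2v)^{-1/12}\}.
\]
\end{lemma}

\pf By dilation we may take $j=0$. Write $\ell=\widehat{\psi_n}$, $I=[Mv/2,8Mv]$ and $m=\int_I\ell^2$. Lemma~\ref{lem:moment} gives
\begin{equation}\label{mass}
m\lesssim\min\big\{v^{-1},\ v^{1/4},\ N^{-1}(N^2v)^{3/4},\ N^{-1}(N^2v)^{1+\gamma}\big\}.
\end{equation}
Put $X=1+v^{-1/2}+(Nv)^{-1}$. By Laguerre's equation, $u=\sqrt t\,\ell$ satisfies
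\[
u''+\Big(\frac{2n+\alpha+1}t-1+\frac{1-\alpha^2}{4t^2}\Big)u=0.
\]
Thus $|u''|\lesssim X^2|u|$ on $I$. Since $X\ge1/(Mv)$, the inequality $\|u'\|\lesssim X\|u\|+X^{-1}\|u''\|$ holds in $L^2(I)$. It follows that $\|\ell^{(r)}\|_{L^2(I)}\lesssim X^r\sqrt m$ for $r=0,1,2$.

Fix a smooth $\phi\ge\chi_{[1,2]}$ with support in $(1/2,4)$. Then $T_0\Pi_lT_0^*$ is bounded above by the positive operator with kernel
\[
k^v(z,w)=\frac{\sqrt{ss'}}{2\pi}\int\phi\Big(\frac\xi{Mv}\Big)\ell(s\xi)\ell(s'\xi)e^{i(x-x')\xi}d\xi,\qquad z,w\in\Sigma_0.
\]
Two integrations by parts and the Cauchy-Schwarz inequality give $|k^v|\lesssim m\min\{1,X^2|x-x'|^{-2}\}$. On the other hand, $k^v$ is the convolution in $x$ of $k$ with an $L^1$-normalized dilate of a fixed Schwartz function. By \eqref{kup}, $|k|\lesssim(N|x-x'|)^{-1/2}$ on $\Sigma_0\times\Sigma_0$. The same bound holds for $k^v$, because the Hardy-Littlewood maximal function of $|x|^{-1/2}$ is a multiple of $|x|^{-1/2}$. Schur's test and \eqref{strip} now give
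\[
\|T_0\Pi_l\|^2\lesssim m+\frac1S\int_0^\infty\min\Big\{m,\frac{mX^2}{x^2},\frac1{\sqrt{Nx}}\Big\}dx
\lesssim m+\frac1S\min\Big\{mX,\Big(\frac{mX^2}N\Big)^{1/3}\Big\}.
\]
We insert \eqref{mass}. If $v\le N^{-2}$, then $X\lesssim(Nv)^{-1}$ and $mX\lesssim(N^2v)^\gamma$. If $N^{-2}\le v\le1$, then $X^2\lesssim1/v$ and $mX^2/N\lesssim(N^2v)^{-1/4}$. If $v\ge1$, then $X\lesssim1$ and $mX^2/N\lesssim(Nv)^{-1}\le(N^2v)^{-1/4}$.\pbox

\begin{theorem}\label{thm:two}
For all $\alpha>0$, $n\ge0$, $0<R<1$ and measurable $\Delta\subset\C^+$,
\[
\nu_2(\Delta)\le\frac\alpha{4\pi}\Big(1+\frac C{\sqrt S}\Big)^2\rho(\Delta,R),
\]
where $C$ depends only on $\min\{\alpha,1\}$.
\end{theorem}

\pf By \eqref{reduce} we may assume $S\ge16$. We must show that $TT^*$, which has kernel $k$, has norm at most $1+CS^{-1/2}$. By \eqref{kup},
\begin{equation}\label{kappa}
|k|\lesssim\kappa(c):=c^{-1}\min\{c/N,N/c\}^\gamma\qquad\text{if }\sigma\ge1.
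\end{equation}
The function $\kappa$ decreases on $(0,\infty)$, and $\int_0^\infty\kappa=2/\gamma$. Put $J=8\log_2S$. We split the pairs $(z,w)\in\Sigma_j\times\Sigma_{j'}$ into three classes.

\emph{Class 1: $|j-j'|>J$.} By Lemma~\ref{lem:freq}, $\|T_j\Pi_l\|\le a_{j+l}$, where $a_r=C2^{-|r|/8}+a_r'$, $a_r'\ge0$ and $\sum_ra_r'\lesssim S^{-1/2}$. Since $T_jT_{j'}^*=\sum_lT_j\Pi_l(T_{j'}\Pi_l)^*$, this part has norm at most
\[
\sum_{|r-r'|>J}a_ra_{r'}\lesssim2^{-J/16}+S^{-1/2}\lesssim S^{-1/2}.
\]

\emph{Class 2: $|j-j'|\le J$ and $|z-\overline w|\le S\min\{s,s'\}$.} The class is symmetric, so by Schur's test it suffices to bound the integral of $|k(z,\cdot)|$ over all $w$ satisfying the second condition. By invariance take $z=i$. The disc $\cD_R(i)$ contributes at most $1$. Cover its complement by the shells $c_0\le c<2c_0$, where $c_0=2^r\sqrt{S/4\pi}$ and $r\ge0$. A relevant point of such a shell satisfies
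\[
2c_0\sqrt{s'}\le|w+i|\le\min\{4c_0\sqrt{s'},Ss'\}.
\]
Thus $y:=c_0^2/S\le c_0\sqrt{s'}/2$. Hence $|w+iy|\le5c_0\sqrt{s'}$ and $c(w,iy)^2\le7S$. By \eqref{ball} these points have $\mu$-measure $O(1)$, and by \eqref{kappa} those outside $\cD_R(i)$ contribute $O(1/c_0)$. This part therefore has norm at most $1+CS^{-1/2}$.

\emph{Class 3: the remaining pairs.} As $|z-\overline w|$ exceeds both $S\min\{s,s'\}$ and $\max\{s,s'\}$, we have $c^2\ge S/4$, so \eqref{kappa} applies. Consider a block with $h=2^{j-j'}\ge1$, and dilate so that $j=0$. Then
\[
4c\ge\max\{c_h,\sqrt h\,|x-x'|\},\qquad c_h:=\max\{\sqrt h,S/\sqrt h\}.
\]
By \eqref{strip}, the two integrals in Schur's test are $\lesssim\kappa(c_h)+h^{\pm1/2}/S$. The norm of the block is thus
\[
\lesssim\frac1{c_h}+\Big(\frac{\sqrt h\,\kappa(\sqrt h)}S\Big)^{1/2}+\frac1S.
\]
Sum over the dyadic $h\le2^J$. The first two terms give two-sided geometric series, and the total is $\lesssim S^{-1/2}+J/S\lesssim S^{-1/2}$. The blocks with $j<j'$ are the adjoints of these.\pbox

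Together with \eqref{explicit} and $C_2(n,1)=4\pi/\alpha$, this proves \eqref{two}.

\subsection{The case \texorpdfstring{$p>2$}{p>2}}

In this range a single small disc is asymptotically extremal.

\begin{theorem}\label{thm:large}
Let $\alpha>0$, $p>2$ and $0<R<1$. Then $\Lambda_p(n,R)\,C_p(n,1)\to1$ as $n\to\infty$.
\end{theorem}

\pf By \eqref{explicit} only the upper bound is needed. In this proof constants may depend on $R$, and $n$ is large. If $p>4$, then $C_p(n,1)-C_p(n,R)\lesssim N^{-p/2}=o(C_p(n,1))$ by \eqref{kup} and Lemma~\ref{lem:norm}, so \eqref{explicit} suffices.

Let $2<p\le4$ and $\rho(\mu,R)\le1$. Fix a small $\eps>0$ and put $Y=\exp\sqrt{\log N}$. Consider the sets of pairs $(z,w)$
\begin{gather*}
\Omega_0=\{\sigma\le N^{-\eps}\},\qquad\Omega_1=\{N^\eps\le c\le YN,\ |z-\overline w|\le Ys\},\\
\Omega_2=\{N^\eps\le c\le YN,\ |z-\overline w|>Ys\}.
\end{gather*}
Their union is radial. Let $Z$ be the integral of $|k(z,\cdot)|^p$ over it. By \eqref{kup},
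\[
C_p(n,1)-Z\lesssim N^{-p/2}\int_{N^{-\eps}}^{N^\eps}\sigma^{1-p/2}d\sigma+(YN)^{2-p}.
\]
By Lemma~\ref{lem:norm}, $Z\ge(1-C\eps-o(1))C_p(n,1)\gtrsim N^{2-p}$, with $C$ independent of $\eps$. Using \eqref{kup} again,
\begin{equation}\label{env}
|k|^p\lesssim Z/c^2\qquad\text{if }c\ge2.
\end{equation}
By \eqref{local}, $ZF=UF+U'F$, where $U$ and $U'$ have the kernel $|k|^{p-2}k$ restricted to $\Omega_0\cup\Omega_1$ and to $\Omega_2$. We show that, as operators from $L^p(\mu^+)$ to $L^p(\mu)$,
\begin{equation}\label{goal}
\|U'\|=o(Z^{1/p'}),\qquad\|U\|\le(1+o(1))Z^{1/p'},
\end{equation}
uniformly in $\mu$. This gives $\Lambda_p(n,R)\le(1+o(1))/Z$, and the theorem follows as $\eps\to0$.

\emph{Step 1: the operator $U'$.} Split $\Omega_2$ dyadically into pieces on which $c\asymp c_0$ and $|z-\overline w|\asymp us$, $u\ge Y$. There $s'\asymp u^2s/c_0^2$ and $|x-x'|\lesssim us$. For fixed $z$ the piece has $\mu^+$-measure $\lesssim c_0^2/u$. For fixed $w$ it has $\mu$-measure $\lesssim u$, by \eqref{strip}. By \eqref{env} and Schur's test its norm is $\lesssim Z^{1/p'}u^{2/p-1}$. There are $O(\log N)$ values of $c_0$, so $\|U'\|\lesssim Z^{1/p'}Y^{2/p-1}\log N=o(Z^{1/p'})$.

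\emph{Step 2: interpolation.} For $0\le\operatorname{Re}\zeta\le1/2$ let $U_\zeta$ have the kernel $g_\zeta=\chi_{\Omega_0\cup\Omega_1}|k|^{p(1-\zeta)-1}k$. Then $U=U_{1/p}$, and $\|U_{i\tau}\|_{L^\infty\to L^\infty}\le Z$ for real $\tau$. For $\zeta=1/2+i\tau$, the operator $U_\zeta U_\zeta^*$ on $L^2(\mu)$ has the Hermitian, affine invariant kernel
\[
\mathcal G(z_1,z_2)=\int g_\zeta(z_1,w)\overline{g_\zeta(z_2,w)}\,d\mu^+(w),\qquad|\mathcal G|\le Z.
\]
Its part with $\varrho(z_1,z_2)<R$ has norm at most $Z$. For the other pairs normalize $z_2=i$ and $z_1=x_1+ih$ with $h\ge1$. Then $\mathcal G$ vanishes unless $|x_1|\lesssim Yh$ and $h\lesssim(YN)^4$. In Step 3 we prove
\begin{equation}\label{gram}
|\mathcal G(z_1,i)|\lesssim(1+|\tau|)Y^7N^{-\eps/3}Zh^{-1/2}\qquad\text{if }\varrho(z_1,i)\ge R.
\end{equation}
On a block of two strips with height ratio about $h$, the sections of the support have $\mu$-measure $\lesssim Y$ and $\lesssim Yh$, by \eqref{strip}. Applying Schur's test and summing over $O(\log N)$ dyadic ratios, we get
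\[
\|U_{1/2+i\tau}\|_{L^2\to L^2}^2\le Z\big(1+\delta_N(1+|\tau|)\big),\qquad\delta_N=CY^9N^{-\eps/3}\to0.
\]
The analytic family $e^{\delta_N(\zeta-1/p)^2}U_\zeta$ thus has norms at most $e^{\delta_N}Z$ and $e^{\delta_N}Z^{1/2}$ on the two boundary lines. Stein's interpolation theorem \cite{St} gives $\|U\|\le e^{\delta_N}Z^{1/p'}$, which completes \eqref{goal}.

\emph{Step 3: proof of \eqref{gram}.} Suppose first that one of the pairs $(z_j,w)$ lies in $\Omega_0$. Since $\varrho(z_1,z_2)\ge R$, the other can contribute only if it lies in $\Omega_1$. There $|g_\zeta|\lesssim(Z/h)^{1/2}$, by \eqref{env} and $c(z_1,z_2)\ge\sqrt h/2$. The integral of $|g_\zeta|$ over a section of $\Omega_0$ is $\lesssim N^{-\eps}Z^{1/2}$ by the Cauchy-Schwarz inequality. These $w$ contribute $\lesssim N^{-\eps}Zh^{-1/2}$.

Now let both pairs lie in $\Omega_1$, and write $w=t+iy$ and $c_j=c(z_j,w)$. Then $(2YN)^{-2}\le y\le Y^2N^{-2\eps}\le1$. For fixed $y$, the variable $t$ ranges over boundedly many intervals in $[-Y,Y]$. By \eqref{kernel} the integrand is $e^{i(2n+\alpha+1)\Psi(t)}B(t)$, where
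\[
\Psi(t)=\arctan\frac ta-\arctan\frac{t-x_1}b,\qquad B(t)=\varphi(k_n(c_1))\overline{\varphi(k_n(c_2))},
\]
with $a=1+y$, $b=h+y$ and $\varphi(r)=|r|^{p/2-ip\tau}\operatorname{sgn}r$. Since $p>2$, the function $\varphi$ is $C^1$, and $|\varphi'(r)|\lesssim(1+|\tau|)|r|^{p/2-1}$. We also have
\[
|\partial_tc_j|\le c_j,\qquad(Nc_j)^{-p/4}\lesssim YZ^{1/2}/c_j,\qquad c_1c_2\ge\sqrt h/(4y).
\]
With \eqref{kup}, \eqref{kder}, \eqref{env} and $c_j\ge N^\eps$, these give
\[
|B|+N^{\eps-1}|B'|\lesssim B_0:=(1+|\tau|)YZyh^{-1/2}.
\]
The derivative of the phase is
\[
\Psi'(t)=\frac{Q(t)}{(t^2+a^2)((t-x_1)^2+b^2)},\qquad Q(t)=a((t-x_1)^2+b^2)-b(t^2+a^2).
\]
The denominator is $\lesssim Y^4h^2$. Moreover $|Q(ia)|\ge|z_1-i||z_1+i|\ge Rh^2$ and $a\le2$, so $\max_{[-1,1]}|Q|\gtrsim h^2$. By the Remez inequality for quadratic polynomials, the set $\{|t|\le Y:|Q(t)|\le\delta h^2\}$ has length $\lesssim Y\sqrt\delta$. The rest of the domain consists of boundedly many intervals on which $\Psi'$ is monotone and $|\Psi'|\gtrsim\delta Y^{-4}$. Integrating by parts there and taking $\delta=N^{-2\eps/3}$, we bound the integral in $t$ by a constant times
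\[
B_0\big(Y\sqrt\delta+Y^5N^{-\eps}/\delta\big)\lesssim B_0Y^5N^{-\eps/3}.
\]
Integration against $dy/y^2$ gives \eqref{gram}, since $\int dy/y\lesssim\log N\lesssim Y$.\pbox

\section{Optimal Bounds}\label{sec:opt}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\alpha>0$, $1\le p<\infty$ and $(\alpha+1)p>2$. If $p\le2$ or $p>4$, then for all $n\ge0$ and $0<R<1$,
\[
\Lambda_p(n,R)\asymp\frac1{|\cD_R(i)|_h}+\frac1{\|W_{\psi_n^\alpha}\psi_n^\alpha\|_p^p}\asymp\frac1S+\Theta_p(n),
\]
with constants depending only on $\alpha$ and $p$. If $2<p\le4$, the same holds for $R_0\le R<1$, with constants depending also on $R_0>0$.
\end{theorem}

\pf The lower bound and the second equivalence follow from \eqref{explicit} and Lemma~\ref{lem:norm}. So does the upper bound for $p>4$. For $p\le2$ the upper bound is contained in Theorems~\ref{thm:small} and~\ref{thm:two}. For $2<p\le4$ we have $\Lambda_p(n,R)\le\Lambda_p(n,R_0)<\infty$, and Theorem~\ref{thm:large} applies.\pbox

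\subsection{The remainder for \texorpdfstring{$p=2$}{p=2}}

No bound of the form $\alpha/4\pi+O(1/S)$ holds uniformly in the level.

\begin{proposition}
For every $\alpha>0$ there is $\delta_\alpha>0$ such that, for all $0<R<1$,
\[
\liminf_{n\to\infty}\Lambda_2(n,R)\ge\frac\alpha{4\pi}\Big(1+\frac{\delta_\alpha}{\sqrt S}\Big)^2.
\]
\end{proposition}

\pf Since $\Lambda_2(n,R)$ is nonincreasing in $R$ and at least $1/S$, it suffices to treat large $S$. Let $n$ be large and put
\[
y=\frac1{16M^2},\qquad z_0=i,\qquad z_j=(jS+i)y,\quad1\le j\le\frac1{Sy}.
\]
For $j,l\ge1$ we have $\sigma(z_j,z_l)=|j-l|S/2$ and $2M\le c(z_0,z_j)\le4M$. Two points in one disc of radius $R$ satisfy $\sigma\le1+S/2\pi<S/2$. Hence such a disc meets at most one of a family of sufficiently small equal discs about the $z_j$. Let $\Delta$ be their union and shrink them. This shows that $\frac{4\pi}\alpha\Lambda_2(n,R)$ is at least the norm of the Gram matrix $(k(z_j,z_l))_{j,l\ge0}$.

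By \eqref{klow}, the entries of $b=(k(z_j,z_0))_{j\ge1}$ have modulus $\gtrsim1/N$, so $\|b\|\gtrsim S^{-1/2}$. By \eqref{kappa}, the absolute off-diagonal row sums of the block $j,l\ge1$ are $\lesssim\sum_{r\ge1}\kappa(rS/2)\lesssim1/S$. Testing on $(1,b/\|b\|)/\sqrt2$ shows that the norm is at least $1+\|b\|-C/S$.\pbox

\subsection{The density threshold for recovery}

\begin{corollary}
Let $\alpha>1$ and $0<\delta<1/2$. There is $R_0=R_0(\alpha,\delta)>0$ such that, if $\rho(\Delta,R)\le\delta S$ for some $R\le R_0$, then $\nu_1(\Delta)<1/2$ for every $n\ge0$. For $\delta>1/2$ this implication fails for every $R$ and every $n$.
\end{corollary}

\pf The first claim follows from \eqref{small}. For the second, take $1/2<\delta'<\min\{\delta,1\}$. Let $\Delta_m$ be the set where the fractional part of $m\log s$ is less than $\delta'$. As $m\to\infty$, $\chi_{\Delta_m}\to\delta'$ weak-$*$, uniformly over affine translates. Hence $\rho(\Delta_m,R)\to\delta'S$ and $\liminf_m\nu_1(\Delta_m)\ge\delta'$.\pbox

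\subsection{Discussion}

Two questions remain open. We do not know whether \eqref{order} holds for $2<p\le4$ when $R\to0$ and $n\to\infty$ together. In that regime our upper bounds are those given by \eqref{explicit} and \eqref{reduce}. We also do not determine the exact value of $\Lambda_p(n,R)$ for given $n$ and $R$. For fixed $n$, the ratio of the two sides of \eqref{explicit} tends to $1$ both as $R\to0$ and as $R\to1$.

\section{Appendix}

\subsection{Estimates for the Reproducing Kernel}

\noindent\textbf{Proof of Lemma~\ref{lem:kernel}:} The bound $|k|\le1$ is the Cauchy-Schwarz inequality. By \cite[Theorem 1]{NEM}, the orthonormal Jacobi polynomials $p_n$ with parameters $a,b\ge-1/2$ satisfy
\begin{equation}\label{NEM}
(1-x)^{a+1/2}(1+x)^{b+1/2}p_n(x)^2\le\frac{2e}\pi\big(2+\sqrt{a^2+b^2}\big),\qquad|x|\le1.
\end{equation}
The squared norm of $P_n^{(0,\alpha)}$ is $2^{\alpha+1}/(2n+\alpha+1)$. So \eqref{NEM} reads $(2n+\alpha+1)\sigma|k|^2\le2e(2+\alpha)/\pi$, which gives the second bound in \eqref{kup}.

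Next, $|P_n^{(0,\alpha)}|\le b_n$ on $[-1,1]$ by \cite[Theorem 7.32.1]{Sz}. The $b_j$ increase and $\sum b_jt^j=(1-t)^{-\alpha-1}$, so $b_nt^n\le(1-t)^{-\alpha}$. Taking $t=n/M$ gives $b_n\le e^{\alpha+1}N^\alpha$, and hence the third bound.

For \eqref{klow} we use, with $t=1-c^{-2}\le\sigma^2$,
\[
P_n^{(0,\alpha)}(1-2t)={}_2F_1(-n,M;1;t)=(-1)^nb_n\,{}_2F_1(-n,M;\alpha+1;1-t).
\]
Since $|(-n)_j(M)_j|\le M^{2j}$, each series differs from $1$ by at most $1/3$ when its argument lies in $[0,1/(4M^2)]$.

Finally,
\[
k_n'(c)=-(\alpha+1)c^{-1}k_n(c)-2Mc^{-\alpha-4}P_{n-1}^{(1,\alpha+1)}(2c^{-2}-1),
\]
where the last term is absent for $n=0$. The squared norm of $P_{n-1}^{(1,\alpha+1)}$ is $\asymp1/N$. By \eqref{NEM} its value above is $O(N^{-1/2}c^{\alpha+3/2})$ for $c\ge2$, and \eqref{kder} follows.\pbox

\noindent\textbf{Proof of Lemma~\ref{lem:norm}:} Splitting at $\sigma=1/N$ and $\sigma=N$ and using \eqref{kup}, we get
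\[
C_p(n,1)\lesssim N^{-2}+N^{-p/2}\int_{1/N}^N\sigma^{1-p/2}d\sigma+N^{2-p}\lesssim1/\Theta_p(n).
\]
The bounds \eqref{klow} give $C_p(n,1)\gtrsim N^{2-p}$ and $C_p(n,R)\gtrsim\min\{S,N^{-2}\}$. Only the logarithm for $p=4$ remains. By \cite[Theorem 8.21.13]{Sz}, for $1/n\le\theta\le1$,
\[
P_n^{(0,\alpha)}(\cos\theta)=\frac{\cos((n+\beta)\theta-\pi/4)+O(1/(n\theta))}{\sqrt{\pi n\sin(\theta/2)}\,\cos^{\alpha+1/2}(\theta/2)}.
\]
Hence $C_4(n,1)\gtrsim\int_{1/n}^1P_n^{(0,\alpha)}(\cos\theta)^4\,\theta\,d\theta\gtrsim n^{-2}\log n$ for large $n$.\pbox

\subsection{Moments of the Mother Wavelets}

\noindent\textbf{Proof of Lemma~\ref{lem:moment}:} The generating function of the Laguerre polynomials gives $L_n^\alpha=\sum_{j=0}^n\frac{(\theta)_j}{j!}L_{n-j}^{\alpha-\theta}$. Since $\alpha-\theta>-1$, orthogonality yields
\[
\frac1{2\pi}\int_0^\infty t^{-\theta}\widehat{\psi_n}(t)^2dt=2^\theta\sum_{j=0}^n\Big(\frac{(\theta)_j}{j!}\Big)^2\frac{b_{n-j}}{b_n}\frac{\Gamma(M-j-\theta)}{\Gamma(M-j)}.
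\]
For $\theta=-1$ only $j\le1$ contributes, and the right side is at most $M$.

Let $\theta>0$. Then $(\theta)_j/j!\lesssim(1+j)^{\theta-1}$. The quotient of Gamma functions is $\lesssim(M-j)^{-\theta}$, because $M-j-\theta\ge\gamma$. Also
\[
\frac{b_{n-j}}{b_n}=\prod_{r=1}^j\Big(1-\frac\alpha{M-r}\Big)\le\exp\Big(-\alpha\sum_{r=1}^j\frac1{M-r}\Big)\le\Big(1-\frac jM\Big)^\alpha.
\]
It remains to bound $\sum_{j\le n}(1+j)^{2\theta-2}(1-j/M)^{\alpha-\theta}$. For $j\le M/2$ the last factor is at most $4e^{-\gamma j/N}$. As $\theta\ne1/2$, these terms sum to $O(N^{(2\theta-1)_+})$. For $j>M/2$ the last factor is at most $2^{1-\alpha}(1-j/M)^{\gamma-1}$. These terms sum to $O(2^{-\alpha}M^{2\theta-1})=O(N^{(2\theta-1)_+})$, since $M=(\alpha+1)N$. All constants depend only on $\gamma$.\pbox

\end{document}
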